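# The Exact Power of Money Burning in Bilateral Trade

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babaioff, Nisan and Shaulker showed that randomized dominant-strategy mechanisms can make a buyer and a seller better off by burning money. For independent values they showed that the traders' utility can improve by some factor in $(1,1.355]$, and left the exact factor open. We determine it: it is an explicit constant $1.349\ldots$, approached by three-point distributions. We also prove optimal forms of their two unbounded separations. With $k$ values per trader, money burning can give the traders almost the entire first-best surplus, while every budget-balanced mechanism gives them only about a $1/k$ fraction.

## 1. Introduction

A seller and a buyer have private values $s,b\ge0$, with finite means, for an item that the seller owns. All mechanisms are dominant-strategy incentive compatible (DSIC) and individually rational (IR), in expectation over their internal randomness. A mechanism is *weakly budget balanced* (WBB) if at every profile the buyer pays at least what the seller receives. It is *strongly budget balanced* (SBB) if the two amounts are equal. Any difference is burnt.

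The *traders' utility* is the sum of the two traders' expected utilities. The *traders' surplus* is this sum minus $\mathbb Es$. Let $W$ be the supremum of the traders' surplus over WBB mechanisms, and put
$$P=\sup_z\mathbb E[(b-s)\mathbf 1_{s\le z\le b}],\qquad \mathrm{FB}=\mathbb E(b-s)_+ .$$
For every SBB mechanism there is a random price $z$ such that the trade probability at $(s,b)$ is at most $\Pr[s\le z\le b]$ [HR, ČP]. So $P$ is the optimal SBB surplus, and $P\le W\le\mathrm{FB}$. Money burning improves the traders' surplus by the factor $W/P$, and their utility by the factor
$$R=\frac{\mathbb Es+W}{\mathbb Es+P}.$$

### Previous results

Money burning does not help deterministic mechanisms [DK]. It can help randomized mechanisms when values are correlated [SW]. The strongest results are due to Babaioff, Nisan and Shaulker [BNS].

- For independent values, $W/P$ is unbounded, and both traders gain. With $k$ narrow clusters of values per trader, their proof gives $W/P>k/12$. They state that their mechanism gets more than $1/8$ of the first-best.
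- For correlated values, $R$ is unbounded.
- For independent values, $1<\sup R\le1.355$. They pose the exact value as an open problem [BNS, Table 1].

The bound $1.355$ holds because the best price obtains a $0.738024\ldots$ fraction of first-best welfare [JGC, LSD+]. That fraction is tight, so a comparison with the first-best cannot give a better bound.

### New results

For $p,w\ge0$ and $0<g\le1$, write
$$\mu=p+w,\quad \rho=\frac{\mu}{1+\mu},\quad a=\frac p{1+\mu},\quad \beta=1+w,\quad c=\frac w\beta, \tag{1}$$
$$\Gamma=\rho+(1-g)ac,\qquad M=\mu\rho+\frac{1-g}{g}\,cw,\qquad \lambda=\sup_{p,w,g}\frac{\Gamma}{1+M}. \tag{2}$$

**Theorem 1.** Over all independent distributions,
$$\sup R=1+\lambda=1.349\ldots$$
The supremum is approached by distributions with three values per trader.

**Theorem 2.** Let $k\ge1$ and $0\le j\le k$ be integers, and let $\varepsilon>0$.

(a) There are independent distributions with $k$ values each, and a WBB mechanism, such that the seller's surplus is at least $(1-\varepsilon)\frac jk\mathrm{FB}$, the buyer's surplus is at least $(1-\varepsilon)\frac{k-j}k\mathrm{FB}$, and $0<P\le(1+\varepsilon)\mathrm{FB}/k$.

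(b) There is a correlated distribution on $k$ profiles with $R\ge k-\varepsilon$.

Both factors are optimal: if either trader has at most $k$ values, then $W\le kP$ and $R\le k$.

**Theorem 3.** Over independent and identically distributed values, $\sup W/P=2$ and $\sup R=4-2\sqrt2$.

Our constructions refine the level-by-level mechanism of [BNS]. The main work is the upper bound in Theorem 1. There we bound an arbitrary WBB mechanism by an expression with a single threshold (Proposition 8). We then pass to the equalizing seller of Liu, Ren and Wang [LRW], in the form used in [JGC]. Finally we merge the buyer's values on each side of the threshold. No step relies on a computer.

## 2. Preliminaries

For a trade probability $x:[0,\infty)^2\to[0,1]$, put
$$u_B(s,b)=\int_0^bx(s,z)\,dz,\qquad u_S(s,b)=\int_s^\infty x(z,b)\,dz,\qquad u=u_B+u_S .$$
Call $x$ *feasible* if it is nonincreasing in $s$, nondecreasing in $b$, zero for $s>b$, and satisfies
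$$u(s,b)\le(b-s)\,x(s,b)\quad\text{for all }s,b. \tag{3}$$
By Myerson's lemma, the feasible rules are exactly the allocation rules of WBB mechanisms, and $u_B,u_S$ are the two traders' surpluses [BNS, §3.2 and §4.1]. The buyer pays $bx-u_B$ and the seller receives $sx+u_S$.

Using the value space $[0,\infty)$ loses nothing. A rule on a smaller interval extends to $[0,\infty)$: clamp low seller reports and high buyer reports to the endpoints, taking monotone limits at open ends. Conversely, our examples are bounded and can be scaled into $[0,1]$.

We use the notation $Z=\lambda(1+\mu+\mu^2)-\mu$ and
$$\Phi(p,w,g)=\Gamma-\lambda(1+M)=-\frac{Z}{1+\mu}+(1-g)\,c\Big(a-\frac{\lambda w}g\Big). \tag{4}$$
By the definition of $\lambda$, we have $\Phi\le0$. The next lemma is elementary and is proved in Section 5.

**Lemma 4.** (a) $0.349<\lambda\le0.3499$.

(b) If $\mu>1$ and $\gamma=1-1/\mu$, then $\Phi(p,w,\gamma)+\dfrac{\gamma(w+\gamma\rho)^2}{4\beta}\le0$.

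## 3. Constructions

**Lemma 5.** Let $I_i=[s_i,b_i]$ with $0\le s_1<b_1<s_2<\dots<b_n$. Let $\delta\ge0$ satisfy $s_j-b_i\le\delta(b_j-s_i)$ for all $i<j$. Then there is a feasible rule such that, whenever $[s,b]\supseteq I_i$,
$$u_B(s,b)\ge(1+\delta)^{-n}(b-b_i),\qquad u_S(s,b)\ge(1+\delta)^{-n}(s_i-s).$$

*Proof.* If $[s,b]$ contains exactly $d\ge1$ of the intervals, let $x(s,b)=(1+\delta)^{d-n}$. Otherwise let $x(s,b)=0$. Monotonicity and the two lower bounds are immediate. If $[s,b]$ contains exactly $I_i,\dots,I_j$, then
$$\frac{u(s,b)}{x(s,b)}\le(b-b_j)+(s_i-s)+\frac{(b_j-b_i)+(s_j-s_i)}{1+\delta}.$$
The last numerator is $(b_j-s_i)+(s_j-b_i)\le(1+\delta)(b_j-s_i)$. This gives (3). ∎

So when $\delta$ is small, the traders keep almost all of $b-s$ whenever $[s,b]$ contains a much shorter interval $I_i$.

### The lower bound in Theorem 1

By continuity it suffices to treat $p,w>0$ and $0<g<1$. Put $v=p+w/g$ and let $\eta\to0$.

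- The seller's values are $0,\ p+\eta^2,\ v+\eta$, with probabilities $\frac{1-a}\beta=1-\rho,\ \frac{(1-g)a}\beta,\ \frac{w+ga}\beta$.
- The buyer's values are $p,\ v,\ \eta^{-2}$, with probabilities $1-g,\ g-\eta^2,\ \eta^2$.

Apply Lemma 5 to $[p-\eta,p]$, $[p+\eta^2,p+\eta]$ and $[v+\eta,1/\eta]$, with $\delta=O(\eta)$. At every profile in the support with $s<b$, the surplus is $(1-O(\eta))(b-s)$. The top buyer value contributes $1+o(1)$, so
$$W\to1+(1-\rho)\mu+\frac{(1-g)a}{\beta}\,w=1+\Gamma .$$
Since $\rho w=cw+ac$, we also have $\mathbb Es\to\rho p+\frac{w+ga}{\beta}\cdot\frac wg=M$.

Some seller value is an optimal price. The gains of these three prices tend to
$$(1-\rho)(1+\mu)=1,\qquad \frac{1-ga}\beta\,\beta+ga=1,\qquad 1 .$$
Hence $R\to1+\Gamma/(1+M)$. ∎

### Proof of Theorem 2

For large $t$, let $J_i=[t^{3i},t^{3i+2}]$ and $I_i=[t^{3i},t^{3i+1}]$. Take as *cells* the intervals $J_i$ for $0\le i<k-j$ and $-J_i$ for $0\le i<j$. Each cell contains the corresponding interval $\pm I_i$.

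Consider two of the intervals $\pm I_i$, and let $i$ be the larger index. Their gap is at most $2t^{3i}$, and their convex hull has length at least $(t-1)t^{3i}$. So after a translation into $[0,\infty)$, Lemma 5 applies with $\delta=2/(t-1)$. At the profile formed by the endpoints of $J_i$, the buyer keeps a $1-O(1/t)$ fraction of the gain. At $-J_i$, the seller does.

List the cells from left to right as $[\sigma_i,\tau_i]$. For (a), take
$$\Pr[s=\sigma_i]\propto r^i,\qquad \Pr[b=\tau_i]\propto \frac{r^{-i}}{\tau_i-\sigma_i}.$$
The $k$ profiles $(\sigma_i,\tau_i)$ contribute the same amount $\kappa$ to FB. For fixed $t$, all other profiles contribute $O(\kappa/r)$. Every price lies in at most one cell, so $P\le\kappa+O(\kappa/r)$. Choose $t$ large and then $r$ large.

For (b), take $j=0$ and do not translate. Give $(\sigma_i,\tau_i)$ probability proportional to $1/(\tau_i-\sigma_i)$. Then $P=\mathrm{FB}/k$ and $\mathbb Es=\mathrm{FB}/(t^2-1)$, so $R\to k$.

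Finally, suppose one trader has at most $k$ values. Every efficient trade is made by at least one of these values used as a price. Hence $\mathrm{FB}\le kP$. ∎

### Proof of Theorem 3

For i.i.d. values, $P\ge\mathrm{FB}/2$ [McA] and $\mathbb Es+P\ge\frac{2+\sqrt2}4(\mathbb Es+\mathrm{FB})$ [KPV]. These give the upper bounds.

For the lower bounds, apply Lemma 5 to $[1-\eta,1]$ and $[1+\eta^2,1+\eta]$. In both examples below, the remaining probability is uniform on $[1,1+\eta^2]$, and $t$ is the fraction of that interval lying below the price.

First put mass $\eta$ on each of $0$ and $2$. Then $W=(2-o(1))\eta$, while a price gains at most $(1-t)\eta+t\eta+O(\eta^2)$. So $W/P\to2$.

Next put mass $\alpha=\sqrt2-1$ on $0$ and mass $\eta^2$ on $\alpha/\eta^2$. This is a smoothed form of the example in [KPV]. Then $\mathbb Es\to1$ and $W\to\alpha(1-\alpha)+\alpha$. A price gains at most
$$(1-t)\alpha(1-\alpha)+\alpha\big(\alpha+t(1-\alpha)\big)+o(1)=\alpha+o(1).$$
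So $R\to(1+2\alpha-\alpha^2)/(1+\alpha)=4-2\sqrt2$. ∎

## 4. The upper bound in Theorem 1

### 4.1 Normalization

Fix independent values and a feasible rule $x$. By scaling, it suffices to show that $P\le1$ implies
$$\mathbb Eu\le1+\lambda(1+\mathbb Es). \tag{5}$$
This is clear if $\mathbb Eb\le1$. Otherwise choose $\tau>0$ with $\mathbb E(b-\tau)_+=1$. Let $\nu$ be the law of $\min(b,\tau)$ and let $\mu>0$ be its mean. Define
$$F(z)=\Pr[s\le z],\quad A(z)=\int_0^zF,\quad G(z)=\nu((z,\infty)),\quad C(z)=1+\int_z^\infty G,$$
$$K=\max(1,\mu),\qquad T=\min(\tau,2K),\qquad \gamma=1-1/K .$$
The price $z$ gains $F(z)\mathbb E(b-z)_++\Pr[b\ge z]A(z)$. For $z<\tau$ we have $C(z)=\mathbb E(b-z)_+$, and for $z\ge\tau$ we have $C(z)=1$ and $G(z)=0$. Therefore
$$FC+GA\le1\quad\text{on }[0,\infty). \tag{6}$$

### 4.2 Two lemmas

The first lemma controls all buyer reports above $T$ at once.

**Lemma 6.** There is a nonincreasing $h:[0,T]\to[0,1]$ such that, with $U(s)=\int_s^Th$, every $s\in[0,T]$ satisfies:

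(a) $x(s,T)\le h(s)$;

(b) $u_B(s,T)+U(s)\le(T-s)h(s)$;

(c) $u(s,b)\le b-T+(T-s)h(s)$ for all $b\ge T$.

*Proof.* For $r\ge0$ and $b\ge T$, define the affine function
$$L_{r,b}(s)=u_S(r,b)+(r-s)x(r,b)-\int_T^b(1-x(r,z))\,dz .$$
By (3) at $(r,b)$,
$$L_{r,b}(s)\le(b-s)x(r,b)-u_B(r,T)-(b-T)\le(T-s)x(r,b)-u_B(r,T). \tag{7}$$
So $U=\sup_{r,b}L_{r,b}$ is finite and convex on $\mathbb R$. Also $U(T)=0$, by (7) and $L_{T,T}(T)=0$.

Fix $s\in[0,T]$. If $r>s$, monotonicity of $x$ gives $L_{r,b}(s)\le L_{s,b}(s)$. So we can choose $r_n\le s$ and $b_n\ge T$ such that $L_{r_n,b_n}(s)\to U(s)$ and $x(r_n,b_n)$ converges. Call the limit $h(s)$. Then $-h(s)$ is a subgradient of $U$ at $s$. Hence $h$ is nonincreasing and $U(s)=\int_s^Th$.

Part (a) follows from $x(r_n,b_n)\ge x(s,T)$. Part (b) follows from (7) and $u_B(r_n,T)\ge u_B(s,T)$. Part (c) follows from (b), because $u(s,b)=L_{s,b}(s)+u_B(s,T)+b-T$. ∎

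The second lemma concerns only the buyer's distribution.

**Lemma 7.** Let $J\subseteq[0,\infty)$ be an interval with right endpoint $\pi\le2K$. Each endpoint may be included or not. If $\varphi\ge0$ is bounded and nondecreasing on $J$, then
$$\int_J\varphi\,\Big(C-\frac\pi KG\Big)\,d\nu\ge0 .$$

*Proof.* The nonempty superlevel sets of $\varphi$ are intervals with right endpoint $\pi$, so we may take $\varphi=1$. We may also assume $r=\pi/K>0$.

Let $G_2$ be the $\nu$-mass to the right of $J$, and let $G_1=G_2+\nu(J)$. Put $X=rG_1-1$ and $V=1-rG_2$. Then $X\le1$ and $X+V\ge0$. Also $V\ge0$, because $\pi G_2\le\mu\le K$.

For $z<\pi$ we have $G(z)\ge G_2$ and $\nu(J\cap[0,z])\ge G_1-G(z)$. Hence
$$\int_JC\,d\nu=\nu(J)+\int_0^\infty G(z)\,\nu(J\cap[0,z])\,dz\ \ge\ \nu(J)+G_2(\pi G_1-\mu)_+\ \ge\ \nu(J)+G_2X_+ .$$
Moreover $\int_JG\,d\nu\le G_2\nu(J)+\nu(J)^2/2=(G_1^2-G_2^2)/2$. Together these give
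$$r\int_J(C-rG)\,d\nu\ge(1-V)X_+-\frac{X^2-V^2}2 .$$
If $X\le0$, the right side is nonnegative because $|X|\le V$. If $0<X\le1$, it equals $X(1-X)+(X-V)^2/2\ge0$. ∎

### 4.3 Replacing the mechanism by a threshold

**Proposition 8.** There is $q\in[0,T]$ such that
$$\mathbb Eu\le1+\int_0^qFG+F(q)\int_q^TG+\int_T^\infty FG-\Pi(A), \tag{8}$$
where
$$\Pi(A)=\frac1K\int_{[0,q]}(q-y)\,\frac{A(y)G(y)}{C(y)}\,d\nu(y).$$

*Proof.* Fix $s<T$. The function $e(z)=h(s)-x(s,z)$ is nonnegative and nonincreasing on $(s,T)$. For $y\in(s,T)$ we bound $u(s,y)$ in two ways. By (3),
$$u(s,y)\le(y-s)h(s)-(y-s)e(y).$$
By Lemma 6(a) and then 6(b),
$$u(s,y)\le u_B(s,y)+U(s)-U(y)\le(y-s)h(s)-U(y)+\int_y^Te .$$
Let $\omega(y)=(y-s)G(y)/(KC(y))$. This lies in $[0,1]$, because $yG(y)\le\mu$. Averaging the two bounds with weights $1-\omega$ and $\omega$ gives
$$u(s,y)\le(y-s)h(s)-\omega(y)U(y)-\Big[(1-\omega(y))(y-s)e(y)-\omega(y)\int_y^Te\Big]. \tag{9}$$

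We claim that the bracket has nonnegative $\nu$-integral over $(s,T)$. The bracket is linear in $e$. By decomposing $e$ into superlevel sets, it suffices to take $e=\mathbf 1_J$, where $J$ has endpoints $s$ and $\pi\le T$. The bracket is then
$$\mathbf 1_J(y)\,\frac{y-s}{C(y)}\Big(C(y)-\frac{\pi-s}KG(y)\Big).$$
The claim follows from $\pi-s\le\pi$ and Lemma 7 with $\varphi(y)=(y-s)/C(y)$.

On $[0,T)$, the measure $\nu$ is the law of $b$. Use (9) when $s<b<T$, use Lemma 6(c) when $s<T\le b$, and use $u\le(b-s)_+$ otherwise. By independence,
$$\mathbb Eu\le\mathbb E\big(b-\max(s,T)\big)_++\mathbb E\big[h(s)(\min(b,T)-s)_+\big]-\frac1K\int_{[0,T)}\frac{AGU}{C}\,d\nu,$$
where we set $h=0$ beyond $T$. The first term is $\int_T^\infty F(z)\Pr[b>z]\,dz\le1+\int_T^\infty FG$.

Draw $\xi$ uniformly from $(0,1)$, and put $q=\sup(\{0\}\cup\{s:h(s)>\xi\})$. Then $h(s)\le\Pr[q\ge s]$ and $U(y)=\mathbb E(q-y)_+$. So the last two terms together are at most the expectation over $q$ of
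$$\int_0^TF(\min(z,q))\,G(z)\,dz-\Pi(A).$$
Some value of $q$ achieves at least this expectation. ∎

### 4.4 Eliminating the seller

We now compare with the seller who makes (6) an equality [LRW, JGC]. Put
$$H(z)=\int_0^zC^{-2},\qquad A^*=CH,\qquad F^*=\frac1C-GH,\qquad Q(z)=\int_{[0,z]}H\,d\nu .$$
Then $A^*(z)=\int_0^zF^*$. With $\rho=\mu/(1+\mu)$, Fubini's theorem gives
$$Q(z)=\int_0^z\frac{G(t)-G(z)}{C(t)^2}\,dt=F^*(z)-(1-\rho).$$
In particular $\int H\,d\nu=\rho$.

Let $N=H-A/C$. By (6), $N'=(1-FC-GA)/C^2\ge0$ almost everywhere. So $N$ is nonnegative and nondecreasing. Also (6) says that $F\le F^*+GN$ everywhere. We need three consequences.

First, $A(\tau)\le H(\tau)$, so
$$\mathbb Es\ge\tau-A(\tau)\ge m:=\int_0^\infty(1-C^{-2}). \tag{10}$$
Second, $A^*-A=CN$, so Lemma 7 with $J=[0,q]$ and $\varphi=N$ gives
$$\int_{[0,q]}A\,d\nu-\Pi(A)\le\int_{[0,q]}A^*\,d\nu-\Pi(A^*). \tag{11}$$
Third, $G$ is nonincreasing, so
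$$\Pi(A^*)=\frac1K\int_0^q\int_{[0,z]}HG\,d\nu\,dz\ge\frac1K\int_0^qQG. \tag{12}$$

We derive two bounds from (8). For the first, use $F(q)\le F(z)$ on $[q,T]$. This gives $\mathbb Eu-1\le\int A\,d\nu-\Pi(A)$. By (11) and $A\le A^*$, we may replace $A$ by $A^*$. Since $\int A^*d\nu=\int F^*G=\rho+\int QG$, inequality (12) yields
$$\mathbb Eu-1\le\rho+\gamma\int_0^qQG+\int_q^\infty QG. \tag{13}$$

For the second, use $F\le1$ on $[T,\infty)$ and write $\int_0^qFG=\int_{[0,q]}A\,d\nu+G(q)A(q)$. Replacing $(A,F)$ by $(A^*,F^*)$ raises $G(q)A(q)$ by $G(q)N(q)C(q)$. It lowers $F(q)\int_q^TG$ by at most $G(q)N(q)\int_q^TG$, which is no larger. Together with (11), (12) and $1-F^*(q)=\rho-Q(q)$, this gives
$$\mathbb Eu-1\le\rho+\gamma\int_0^qQG+Q(q)\int_q^\infty G+(\rho-Q(q))\int_T^\infty G. \tag{14}$$

### 4.5 Merging the buyer's values

In this subsection, let $q\ge0$ and $g\in(0,1]$ be any numbers with $G(q)\le g\le\nu([q,\infty))$. Split $\nu=\nu_-+\nu_+$, where $\nu_-$ is carried by $[0,q]$, and $\nu_+$ is carried by $[q,\infty)$ and has mass $g$.

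Let $p$ be the barycenter of $\nu_-$, with $p=0$ if $g=1$. Let $Y=y-p$ with $y$ drawn from $\nu_+/g$, and put $w=g\,\mathbb EY$. Then $p+w=\mu$, so the notation (1)–(2) applies. Finally let
$$\theta=\int H\,d\nu_+=gH(q)+1-\frac1{C(q)} .$$

**Lemma 9.**

(a) $\theta\le(w+ga)/\beta$.

(b) $g\int_0^qQ+(\rho-\theta)\int_q^\infty G\le(1-g)ac$.

(c) $m\ge M+\frac g\beta\operatorname{Var}Y=\mu\rho-cw+\frac g\beta\,\mathbb E[Y^2]$.

*Proof.* Let $v=p+w/g$, so that $p\le q\le v$. Put
$$\widetilde C(z)=1+(1-g)(p-z)_++g(v-z)_+ .$$
Jensen's inequality gives $\widetilde C\le C$. Also $\widetilde C(0)=1+\mu$, $\widetilde C(p)=\beta$, and $\widetilde C(q)=C(q)\le\beta$.

(a) We have $H(q)\le\int_0^q\widetilde C^{-2}=\frac a\beta+\frac1g\big(\frac1{C(q)}-\frac1\beta\big)$. Substitute this into the formula for $\theta$.

(b) Use $\int_0^qQ=C(q)H(q)-(1-\rho)q$ and $\int_q^\infty G=C(q)-1=g(v-q)$. The left side becomes
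$$\theta-(1-\rho)gv=\theta-ga-c(1-a).$$
By (a), $\theta\le c+ga(1-c)$, which gives (b).

(c) Direct integration gives $\int_0^\infty(1-\widetilde C^{-2})=M$. Hence $m-M\ge\int_q^\infty(\widetilde C^{-2}-C^{-2})\ge0$. If $C(q)=1$, then $\operatorname{Var}Y=0$ and we are done. Otherwise consider
$$\psi(t)=1-t^{-2}-\frac{2(t-1)}{C(q)}=(t-1)\Big(\frac{t+1}{t^2}-\frac2{C(q)}\Big),\qquad 1\le t\le C(q).$$
This function has integral zero, and it is first positive and then negative. Substituting $t=C(z)$ introduces the weight $1/G$, which is nonincreasing in $t$. So $\int_q^\infty\psi(C(z))\,dz\ge0$. For $\widetilde C$ the weight is constant, and the integral is zero. Subtracting,
$$\int_q^\infty(\widetilde C^{-2}-C^{-2})\ge\frac2{C(q)}\int_q^\infty(C-\widetilde C)=\frac{g\operatorname{Var}Y}{C(q)}\ge\frac g\beta\operatorname{Var}Y.\qquad∎$$

### 4.6 Completing the proof

Let $q$ be given by Proposition 8, and put $\Delta=\mathbb Eu-1-\lambda(1+m)$. By (10), inequality (5) follows once we show $\Delta\le0$.

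**Case 1: $G(q)\ge\gamma$.**

If $G(q)=0$, then $\gamma=0$, and (13) gives $\mathbb Eu-1\le\rho$. Since $C(z)\ge\max(1,1+\mu-z)$, we have $m\ge\mu\rho$. Thus $\Delta\le\Phi(\mu,0,1)\le0$.

Otherwise apply Lemma 9 with $g=G(q)$. Then $w>0$, $Q(q)=\rho-\theta$ and $\gamma G\le g$. Since $G$ vanishes from $\tau$ on, $\int_T^\infty G=g\,\mathbb E(Y+p-2K)_+$. So (14) gives
$$\Delta\le-\frac Z{1+\mu}+(1-g)ac+\lambda cw+\frac g\beta\,\mathbb E\Big[(w+ga)(Y+p-2K)_+-\lambda Y^2\Big]. \tag{15}$$

Put $l=\max(w,\sqrt{aw/\lambda})$ and $d=(w+ga)/(4\lambda)$. Since $\lambda>1/3$, we have $l\le w+\frac34a$ and $d\le\frac34(w+a)$. Using $\mu\le K$ and $\rho\le K/2$,
$$p+l+d\le\frac p\mu\Big(\mu+\frac32\rho\Big)+\frac74w\le\frac74K<2K .$$
Therefore
$$(w+ga)(Y+p-2K)_+\le4\lambda d\,(Y-l-d)_+\le\lambda(Y-l)^2 .$$
Substituting this and $g\,\mathbb EY=w$ into (15) gives
$$\Delta\le-\frac Z{1+\mu}+(1-g)ac+\lambda cw+\frac{\lambda(gl^2-2lw)}\beta .$$
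The right side is affine in $g$, with slope $(\lambda l^2-aw)/\beta\ge0$. Either this slope is zero or $w/l=1$. In both cases, replacing $g$ by $w/l\in(0,1]$ does not decrease the right side. The result is $\Phi(p,w,w/l)$, which is at most $0$.

**Case 2: $G(q)<\gamma$.**

Here $\mu>1$ and $\gamma=1-1/\mu$. Let $q'=\min\{z\ge0:G(z)\le\gamma\}$, so $q'\le q$. Apply Lemma 9 at $q'$ with $g=\gamma$. From (13),
$$\mathbb Eu-1\le\rho+\gamma\int_0^{q'}Q+\int_{q'}^\infty QG .$$
For $z\ge q'$, the fact that $H$ is increasing gives
$$Q(z)=\rho-\theta+\int_{[q',z]}H\,d\nu_+\le\rho-\theta+\theta\Big(1-\frac{G(z)}\gamma\Big).$$
Let $\sigma^2=\operatorname{Var}Y$, and let $Y(t)$ be the quantile function of $Y$. The standard formula for the Gini mean difference and the Cauchy–Schwarz inequality give
$$\int_{q'}^\infty\frac G\gamma\Big(1-\frac G\gamma\Big)=\int_0^1(Y(t)-\mathbb EY)(2t-1)\,dt\le\frac\sigma{\sqrt3}.$$
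Combining these bounds with Lemma 9,
$$\Delta\le\Phi(p,w,\gamma)+\frac\gamma\beta\Big[\frac{(w+\gamma a)\sigma}{\sqrt3}-\lambda\sigma^2\Big]\le\Phi(p,w,\gamma)+\frac{\gamma(w+\gamma a)^2}{12\lambda\beta}.$$
Since $a\le\rho$ and $12\lambda>4$, Lemma 4(b) gives $\Delta\le0$.

This proves (5), and with it Theorem 1. ∎

## 5. Proof of Lemma 4

**Part (a).** At $(p,w,g)=(7/8,1/6,3/8)$ we have $\Gamma/(1+M)=1935/5543>0.349$.

For the upper bound, let $\ell=0.3499$ and $v=1+\mu$. We may assume $\mu>0$. By the identity (4) with $\ell$ in place of $\lambda$, we must show
$$S:=v(1-g)\,c\Big(a-\frac{\ell w}g\Big)\le0.0497\mu+0.3499(\mu-1)^2. \tag{16}$$
We use two inequalities, valid for $t\ge0$ and $X,\kappa>0$. After clearing denominators, each is a quadratic inequality with zero discriminant:
$$\frac{t(\mu-Xt)}{1+gt}\le\frac{\mu^2}{(\sqrt X+\sqrt{X+g\mu})^2},\qquad \frac{g(1-g)}{g+\kappa}\le\frac1{(\sqrt\kappa+\sqrt{1+\kappa})^2}.$$
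Take $t=w/g$ and $X=g+\ell v$. Then $S=g(1-g)\,t(\mu-Xt)/(1+gt)$ and $X+g\mu=(g+\ell)v$. Apply the first inequality and AM–GM, and then the second inequality with $\kappa=\ell$ and $\kappa=\ell v$:
$$S\le\frac{\mu^2g(1-g)}{4\sqrt{v(g+\ell)(g+\ell v)}}\le\frac{\mu^2}{4(\sqrt\ell+\sqrt{1+\ell})\,D(v)},\qquad D(v)=v\sqrt\ell+\sqrt{v+\ell v^2}.$$
The function $D$ increases and $D(v)/v$ decreases, so $D(1+\mu)\ge D(2)\min(1,\mu)$. Also $\sqrt\ell+\sqrt{1+\ell}>1.753$ and $D(2)>3.026$. Hence $S\le0.0472\,\mu\max(1,\mu)$.

This proves (16) for $\mu\le1$. For $\mu=1+y>1$, the right side of (16) minus $0.0472\mu^2$ is
$$0.0025-0.0447y+0.3027y^2,$$
which is positive because its discriminant is negative.

**Part (b).** Replacing $\lambda$ by $0.349$ only increases $\Phi$, so we do this. Write $\mu=1+t$ with $t>0$. Then $\gamma\rho=t/(2+t)$ and $Z=0.047+0.047t+0.349t^2$. After multiplying by $-(1+\mu)\beta$, the claim becomes
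$$E:=E_0-E_1w+E_2w^2\ge0\qquad\text{for }0\le w\le\mu,$$
where
$$E_0=Z-\frac{t^3}{4\mu(2+t)},\qquad E_1=1-Z+\frac{t^2}{2\mu},\qquad E_2=0.349+\frac{0.698}t+\frac5{4\mu}-\frac\mu4 .$$
Since $\mu(2+t)\ge(3+2\sqrt2)t$, we have $E_0\ge0.047+0.047t+0.3t^2$. Also
$$E_1=0.953-\frac t\mu\,(0.047-0.104t+0.349t^2)\le0.953 .$$
So it suffices to have $E_0E_2\ge0.228$, because $0.953^2/4<0.228$.

*If $t\le1$*, then $E_2\ge0.474+0.698/t$. By AM–GM,
$$E_0E_2\ge0.055+\frac{0.0328}t+0.2316\,t>0.229 .$$

*If $1\le t\le2$*, then $E_2\ge0.698/t$. So $E_0E_2\ge0.698\cdot0.347>0.24$.

*If $t\ge2$*, we bound $E$ directly. Here $t^2/(2\mu)\le t/2-1/3$, so
$$E_1\le0.62+0.453t-0.349t^2\le0.13 .$$
When $E_2\ge0$, this gives $E\ge0.3t^2-0.13(1+t)>0$. When $E_2<0$, the bound $w^2\le\mu w$ gives $E\ge(\mu E_2-E_1)w$. Since $\mu E_2\ge2.047-0.151t-0.25t^2$,
$$\mu E_2-E_1\ge1.427-0.604t+0.099t^2>0,$$
again because the discriminant is negative. ∎
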